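\documentclass{article}
\usepackage{amssymb,amsmath,titlesec}

\titleformat{\section}[block]
  {\scshape\large\filcenter}{\S\thesection.}{.5em}{}
\titleformat{\subsection}[runin]
  {\normalfont\bfseries}{\thesubsection.}{.5em}{}
\numberwithin{equation}{section}

\def\bb{\mathbb}
\def\mc{\mathcal}
\def\T{\mc{T}}
\def\OO{\mc{O}}
\def\PP{\bb{P}}
\def\CDO{\mc{D}^{\mathrm{ch}}}
\def\Sym{\mathrm{Sym}}
\newcommand{\stmt}[1]{\parbox{0.86\textwidth}{\itshape #1}}

\title{\sffamily THE WITTEN GENUS AND RATIONAL CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Physical arguments predict that rational curves can annihilate the
cohomology of chiral differential operators and so force the Witten genus
to vanish. Section 2 proves Yagi's vanishing criterion for the Witten genus
on all projective manifolds. It follows from a structure theorem: if $ch_2$
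is nef and one rational curve has trivial normal bundle, then a finite
\'etale cover of the manifold is a $\PP^1$-bundle. Sections 3 and 4 treat
string complete intersections, which have no such curve. We show that their
chiral cohomology twisted by $K^{1/2}$ vanishes in weights below
$(d+1)/8$, that this bound is sharp, and that an explicit odd operator of
the predicted degree cancels the rest. The Witten genus of a general string
Fano manifold is not determined here.
\end{abstract}

\section{Background \& Overview of the Paper}

Throughout, $M$ is a connected complex projective manifold of dimension
$d\geq1$, with tangent sheaf $\T_M$ and canonical bundle $K$.

Define vector bundles $\Theta_k$ on $M$ by
\[
\sum_{k\geq0}q^k\,\Theta_k=\bigotimes_{n\geq1}\Sym_{q^n}(\T_M\oplus\Omega^1_M).
\]
If $M$ is spin, the Hirzebruch--Riemann--Roch theorem expresses its Witten
genus as
\begin{equation}\label{W}
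W(M)=\prod_{n\geq1}(1-q^n)^{2d}\cdot
  \sum_{k\geq0}q^k\,\chi(K^{1/2}\otimes\Theta_k).
\end{equation}
This is a modular form of weight $d$ when $p_1(M)=2\,ch_2(M)$ vanishes
rationally, for instance when $M$ is string \cite{Witten,Zagier}.
The same class obstructs the sheaves of chiral differential operators of
Gorbounov, Malikov and Schechtman, whose weight components are filtered
versions of the $\Theta_k$ \cite{GMS}. Cheung built a Dolbeault resolution
of these sheaves, in analogy with the complex that computes the Todd genus
\cite{Cheung}.

The ordinary Dolbeault complex comes with a vanishing theorem. On a spin
Fano manifold, Kodaira vanishing kills the term $k=0$ of (\ref{W}). H\"ohn
and Stolz conjectured that the entire Witten genus of a string manifold
vanishes if the Ricci curvature is positive \cite{Stolz}. For K\"ahler
metrics this is a statement about Fano manifolds. It is known for complete
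intersections, by a residue calculation of Landweber and Stong \cite{HBJ},
and for various manifolds built from group actions
\cite{Dessai,Wiemeler1,Wiemeler2}.

Physics suggests a mechanism \cite{Witten02,TY}. A rational curve of
anticanonical degree $2\kappa$ should act as an instanton, adding a term of
degree $1-2\kappa$ to the differential of the chiral complex, and the
corrected complex may be acyclic. The basic case is $\kappa=1$, that is, a
morphism
\begin{equation}\label{curve}
u:\PP^1\rightarrow M\qquad\text{with}\qquad
u^*\T_M\cong\OO(2)\oplus\OO^{\oplus(d-1)}.
\end{equation}
We call $u$ a \emph{rational curve with trivial normal bundle}. Using path
integrals, Yagi argued that one embedded curve of this kind in a compact
string K\"ahler manifold forces the Witten genus to vanish
\cite{Yagi1,Yagi2}. Our main result proves this for projective manifolds,
with a weaker hypothesis and a stronger conclusion. Call $ch_2(M)$
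\emph{nef} if its degree on every surface in $M$ is nonnegative.
\begin{equation}\label{A}
\stmt{{\upshape\bfseries Theorem A.} Suppose that $ch_2(M)$ is nef and that
$M$ has a rational curve with trivial normal bundle. Then a finite \'etale
cover of $M$ admits a smooth morphism with fibers $\PP^1$ onto a projective
manifold. In particular all Pontryagin numbers of $M$ vanish, and
$W(M)=0$.}
\end{equation}
No group action and no positivity of $K^{-1}$ is assumed. The proof shows
that every degeneration of the curve makes a strictly negative contribution
to $ch_2$ (\S\ref{sec.line}--\S\ref{sec.equality}). Some classes of
manifolds to which the theorem applies are listed in \S\ref{sec.examples}.

Theorem A also shows the limits of the case $\kappa=1$, since it reaches
only manifolds that bound rationally. The first examples beyond it are the
smooth complete intersections
\begin{equation}\label{ci}
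M=\{f_1=\cdots=f_r=0\}\subset\PP^{N-1},\qquad
\deg f_\alpha=l_\alpha\geq2,\qquad \sum_\alpha l_\alpha^2=N.
\end{equation}
The last equation makes $ch_2(M)$ vanish. Here $K^{1/2}=\OO_M(-\kappa)$ with
\begin{equation}\label{kappa}
2\kappa=N-\sum_\alpha l_\alpha=\sum_\alpha l_\alpha(l_\alpha-1),\qquad
d+1=\sum_\alpha(l_\alpha^2-1).
\end{equation}
Apart from the conic, none of them has a curve of type (\ref{curve}). For
each integer $e$ we construct from free fields a sheaf $\CDO(e)$ on $M$,
a model for the chiral differential operators twisted by $\OO_M(e)$. Its
weight-$k$ part $\CDO(e)_k$ has a finite filtration with associated graded
$\OO_M(e)\otimes\Theta_k$ (\S\ref{sec.gr}). Its cohomology is computed by an
explicit \v Cech complex $(C^*(e),D)$ (\S\ref{sec.Cech}).
\begin{equation}\label{B}
\stmt{{\upshape\bfseries Theorem B.} Let $M$ be as in
{\upshape(\ref{ci})}.\\[2pt]
{\upshape(i)} For $k<(d+1)/8$, all cohomology groups of
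$K^{1/2}\otimes\Theta_k$ and of $\CDO(-\kappa)_k$ vanish. If every
$l_\alpha$ is odd, this fails for both sheaves at $k=(d+1)/8$.\\[2pt]
{\upshape(ii)} Spectral flow defines an operator $I$ of degree $1-2\kappa$
on each $C^*(e)$, with $I^2=0=DI+ID$. On $C^*(-\kappa)$ it preserves
weights, and $D+tI$ is acyclic for every $t\in\bb{C}^\times$.\\[2pt]
{\upshape(iii)} Some class in $H^{2\kappa-1}(\CDO(0)_\kappa)$ is sent by $I$
to the vacuum.}
\end{equation}
Part (i) is a Kodaira vanishing theorem for the Witten bundles. A nonzero
modular form of weight $d$ vanishes at $q=0$ to order at most $d/12$, so (i)
already implies the theorem of Landweber and Stong. The sharpness in (i)
shows that no such theorem holds in all weights. The operator $I$ of (ii)
and (iii) accounts for the remaining weights, and it has the degree
predicted for the instanton given by a line.

These results fall short of the H\"ohn--Stolz conjecture for Fano manifolds.
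They say nothing about a string Fano manifold that has no curve of type
(\ref{curve}) and is not a complete intersection. Theorem A is not proved
for nonprojective K\"ahler manifolds. Also, $I$ is defined algebraically,
and we do not compare it with an integral over the space of lines.

Several ingredients are borrowed. Evaluating $ch_2$ on surfaces swept out by
rational curves is the method of de Jong and Starr \cite{dJS} and of Araujo
and Castravet \cite{AC}. The inequality of \S\ref{sec.quotient} is the
familiar count of jumping fibers. The complex in \S3 is the standard BRST
description of a gauged linear sigma model. Related free field models appear
in \cite{Borisov,GM}, and shifting Fourier modes to produce instantons goes
back at least to Givental \cite{Givental}.

\section{Rational Curves with Trivial Normal Bundle}

This section proves Theorem A. The case $d=1$ is clear, so assume $d\geq2$.

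\subsection{}\label{sec.moduli}
A nonconstant $u:\PP^1\rightarrow M$ is called \emph{free} if $u^*\T_M$ is
globally generated. The differential $du:\OO(2)\rightarrow u^*\T_M$ is
nonzero, so $u^*\T_M$ has a summand of degree at least two. Hence
(\ref{curve}) holds if and only if $u$ is free of anticanonical degree two,
which is an open condition. In that case $du$ is an isomorphism onto the
summand $\OO(2)$. Thus $u$ is an immersion with trivial normal bundle $N_u$.
Since $\PP^1$ is simply connected, $u$ is also birational onto its image.

Consider the moduli space of unpointed genus zero stable maps to $M$ in the
class of $u$. It is projective \cite{FP}. The maps of type (\ref{curve})
form an open subset of it. Let $B$ be the connected component of this subset
that contains $u$. Its points have no automorphisms and satisfy
$H^1(u^*\T_M)=0$. Therefore $B$ is smooth of dimension $d-1$, its tangent
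space at $u$ is $H^0(N_u)$, and it carries a universal family
\begin{equation}\label{family}
B\longleftarrow U\stackrel{\mathrm{ev}}{\longrightarrow}M
\end{equation}
whose left arrow is smooth with fibers $\PP^1$.

At a point $x$ of a fiber, the differential of ev is injective along the
fiber. On the quotient it induces the evaluation map
$H^0(N_u)\rightarrow N_{u,x}$, which is an isomorphism because $N_u$ is
trivial. So ev is \'etale. The main task is to show that $B$ is compact.

\subsection{}\label{sec.surface}
Let $y$ be a point in the closure of $B$. Choose an irreducible projective
curve in this closure that passes through $y$ and meets $B$. Some smooth
projective curve $C$ covering it carries the corresponding family of stable
maps. The total space of this family has at worst singularities of type
$A_n$. Its minimal resolution is a smooth projective surface $S$ with
morphisms
\[
C\stackrel{\pi}{\longleftarrow}S\stackrel{g}{\longrightarrow}M.
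\]
Each fiber of $\pi$ is a reduced tree of smooth rational curves on which $g$
is nonconstant. On a general fiber, $g$ is of type (\ref{curve}).

The kernel of $\T_S\rightarrow\pi^*\T_C$ is reflexive and agrees with
$\omega_{S/C}^{-1}$ away from the nodes of the fibers. Hence it equals
$\omega_{S/C}^{-1}$. Let $\mc{A}$ be the saturation of its image under $dg$.
We obtain an exact sequence
\begin{equation}\label{ses}
0\rightarrow\mc{A}\rightarrow g^*\T_M\rightarrow\mc{N}\rightarrow0,
\qquad \mc{A}=\omega_{S/C}^{-1}(R).
\end{equation}
Here $R$ is the effective divisor along which
$dg:\omega_{S/C}^{-1}\rightarrow g^*\T_M$ vanishes, and $\mc{N}$ is torsion
free. A general fiber is disjoint from $R$, and $\mc{N}$ is trivial on it.
Since $ch_2(M)$ is nef,
\begin{equation}\label{sum}
0\leq\int_S g^*ch_2(M)
 =\frac12\int_S c_1(\mc{A})^2+\int_S ch_2(\mc{N}).
\end{equation}
We now show that neither term on the right is positive.

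\subsection{}\label{sec.line}
In each fiber of $\pi$, select a component on which $g$ is nonconstant. A
reducible fiber has at least two end components, and each of them is a
$(-1)$-curve because the fiber is reduced. Contract an end component that
was not selected, and repeat. The result is a birational morphism
$\rho:S\rightarrow P$ onto a $\PP^1$-bundle over $C$. Its exceptional curves
are exactly the components that were not selected. Write
\[
\omega_{S/C}=\rho^*\omega_{P/C}\otimes\OO(E),
\]
where $E$ is effective and its support is the whole exceptional locus.

At a general point of a fiber component, $\omega_{S/C}^{-1}$ is the tangent
line of that component. Consequently
\begin{equation}\label{inR}
\text{a fiber component lies in $R$ if and only if $g$ contracts it.}
\end{equation}
In particular $R$ is $\rho$-exceptional. We have
$\mc{A}=\rho^*\omega_{P/C}^{-1}\otimes\OO(R-E)$, and
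$c_1(\omega_{P/C})^2=0$ on any $\PP^1$-bundle over a curve. The intersection
form on the exceptional curves is negative definite, so
\begin{equation}\label{ineq1}
\int_S c_1(\mc{A})^2=(R-E)^2\leq0,
\qquad\text{with equality only if }R=E.
\end{equation}
If equality holds, then by (\ref{inR}) the map $g$ contracts all the
exceptional curves, and so it factors through $P$.

\subsection{}\label{sec.quotient}
The double dual $\mc{V}$ of $\mc{N}$ is a vector bundle, and
$\mc{V}/\mc{N}$ has finite length. Choose a section $\sigma$ of $\pi$, for
example the strict transform of a section of $P$, and put
$\mc{L}=\OO_S(-\sigma)$. Then $\chi(\mc{L})=\chi(\OO_S)-\chi(\OO_C)=0$. Since
$ch(\mc{V})+ch(\mc{V}^*)=2(d-1)+2\,ch_2(\mc{V})$, the Riemann--Roch formula
gives
\[
2\int_S ch_2(\mc{V})=\chi(\mc{V}\otimes\mc{L})+\chi(\mc{V}^*\otimes\mc{L}).
\]
On a general fiber, both $\mc{V}\otimes\mc{L}$ and $\mc{V}^*\otimes\mc{L}$
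are sums of copies of $\OO(-1)$. Their direct images under $\pi$ are
therefore zero, being torsion free of rank zero, and their first direct
images have finite length. Writing $\ell$ for length, we find
\begin{equation}\label{ineq2}
\int_S ch_2(\mc{N})=-\ell(\mc{V}/\mc{N})
 -\frac12\,\ell\big(R^1\pi_*(\mc{V}\otimes\mc{L})\big)
 -\frac12\,\ell\big(R^1\pi_*(\mc{V}^*\otimes\mc{L})\big)\leq0.
\end{equation}

\subsection{}\label{sec.equality}
By (\ref{sum}), both (\ref{ineq1}) and (\ref{ineq2}) are equalities. The
first lets us replace $S$ by $P$, which does not change the family of stable
maps. Apply \S\ref{sec.surface}--\S\ref{sec.quotient} once more to this new
surface. Now all fibers are smooth, $R=0$, and the three lengths in
(\ref{ineq2}) vanish. In particular $\mc{N}$ is locally free. The fibers
have dimension one, so $R^1\pi_*$ commutes with base change. Thus on
\emph{every} fiber $F\cong\PP^1$,
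\[
H^1\big(F,\mc{N}(-1)\big)=0=H^1\big(F,\mc{N}^*(-1)\big).
\]
The summands of $\mc{N}|_F$ therefore have neither negative nor positive
degree. So (\ref{ses}) restricts on $F$ to an extension of
$\OO^{\oplus(d-1)}$ by $\OO(2)$, and any such extension splits. Hence $g|_F$
is of type (\ref{curve}). Taking a fiber over $y$ shows that $y\in B$.

We conclude that $B$ is projective. The \'etale map ev in (\ref{family}) is
then proper, hence a finite covering of $M$. This is the first assertion of
Theorem A.

The structure group $PGL_2(\bb{C})$ of $U\rightarrow B$ reduces smoothly to
$SO(3)$. So $U$ bounds an oriented bundle of $3$-disks, and its Pontryagin
numbers vanish. These numbers are multiplicative in finite coverings, so
those of $M$ vanish as well. This completes the proof of Theorem A.

\subsection{}\label{sec.examples}
Assume that $p_1(M)=0$ rationally. Theorem A applies in each of the
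following cases.

(a) \emph{$M$ is covered by rational curves of anticanonical degree two.}
Indeed, a rational curve through a very general point is free
\cite[II.3.11]{Kollar}. This includes every $M$ that has a dense open set
fibered in $\PP^1$'s, whatever the degenerate fibers may be a priori.

(b) \emph{$M$ is spin and its maximal rationally connected fibration has
fibers of dimension $1$, $2$ or $3$.} A general fiber $Z$ is a projective
manifold with trivial normal bundle \cite[IV.5]{Kollar}. So $Z$ is spin and
$p_1(Z)=0$ rationally. The least anticanonical degree of a free curve on $Z$
is even and at most $\dim Z+1$, hence equal to $2$ or $4$. In the second
case $\dim Z=3$. A projective $m$-fold on which this least degree is $m+1$
is $\PP^m$ \cite{CMSB}, whereas $p_1(\PP^3)\neq0$. So the degree is two, and
the curve is also free in $M$.

\section{A Chiral Complex for Complete Intersections}

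From now on $M$ is as in (\ref{ci}). This section constructs the sheaves
$\CDO(e)$ and proves part (i) of Theorem B.

\subsection{}\label{sec.fields}
Let $\mc{W}$ be the unital associative superalgebra with the generators in
the table below. Here $i=1,\ldots,N$, $\alpha=1,\ldots,r$ and $n\in\bb{Z}$,
except that $n\neq0$ for $c_n$ and $\bar c_n$.
\[
\begin{array}{l|cccccc}
 & b^i_n & a_{in} & \phi^\alpha_n & \psi_{\alpha n} & c_n & \bar c_n\\ \hline
\text{degree} & 0&0&-1&1&1&-1\\
\text{charge} & 1&-1&l_\alpha&-l_\alpha&0&0
\end{array}
\]
The parity of a generator is its degree modulo two, and its \emph{weight} is
$-n$. The generators supercommute, except that
\[
[a_{in},b^i_{-n}]=[\psi_{\alpha n},\phi^\alpha_{-n}]=[\bar c_n,c_{-n}]=1
\qquad\text{(no summation)}.
\]
Let $F$ be the module induced from a vacuum $1$ that is killed by
\begin{equation}\label{vacuum}
a_{in},\ \psi_{\alpha n}\quad(n\geq0),\qquad\qquad
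b^i_n,\ \phi^\alpha_n,\ c_n,\ \bar c_n\quad(n\geq1).
\end{equation}
It is irreducible. As a vector space it is the polynomial superalgebra on
the remaining generators, and those in (\ref{vacuum}) act up to sign as
partial derivatives.

\subsection{}\label{sec.Q}
Let $f_{\alpha,n}$ be the coefficient of $z^{-n}$ in
$f_\alpha\big(\sum_m b_mz^{-m}\big)$. With summation over $i$ and $\alpha$
understood, put
\begin{equation}\label{Q}
\begin{aligned}
J_n&=\sum_{m\in\bb{Z}}\big(b^i_m\,a_{i,n-m}
   +l_\alpha\,\phi^\alpha_m\,\psi_{\alpha,n-m}\big)\qquad(n\neq0),\\
Q&=\sum_{n\neq0}c_{-n}J_n+\sum_{n\in\bb{Z}}\psi_{\alpha,-n}\,f_{\alpha,n}.
\end{aligned}
\end{equation}
The factors within each term supercommute. Only finitely many terms act on a
given weight space of $F$. The operator $Q$ has degree one and preserves
charge and weight.

We check that $Q^2=0$. The relations give
\begin{gather*}
[J_n,b^i_m]=b^i_{m+n},\qquad [J_n,a_{im}]=-a_{i,m+n},\\
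[J_n,\phi^\alpha_m]=l_\alpha\phi^\alpha_{m+n},\qquad
[J_n,\psi_{\alpha m}]=-l_\alpha\psi_{\alpha,m+n}.
\end{gather*}
Hence $[J_n,J_m]$ commutes with $\mc{W}$ and is a scalar. For reasons of
weight this scalar is zero unless $m=-n$. For $n>0$, evaluation on the
vacuum gives
\[
J_nJ_{-n}1=n\Big(\sum_\alpha l_\alpha^2-N\Big)=0.
\]
So the $J_n$ commute with each other. Euler's identity gives
$[J_n,f_{\alpha,m}]=l_\alpha f_{\alpha,m+n}$, so they also commute with the
second sum in $Q$. That sum squares to zero, since it is odd and involves
only the $b$'s and $\psi$'s. Therefore $Q^2=0$.

Regard the $b^i_0$ as homogeneous coordinates on $\PP^{N-1}$. On each weight
space, $Q$ is a differential operator in these coordinates, so it extends to
localizations. The part of charge $e$ and weight $k$ thus defines a bounded
complex of sheaves $(\mc{F}(e)_k,Q)$ on $\PP^{N-1}$, in the Zariski
topology. Its terms are finite sums of line bundles. More precisely, each
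monomial of weight $k$ and charge $j$ in the variables other than the
$b^i_0$ contributes a copy of $\OO(e-j)$.

\subsection{}\label{sec.gr}
To compute the cohomology sheaves, introduce an auxiliary grading. For
$n\neq0$ assign $+1$ to $b^i_n,\phi^\alpha_n,c_n$ and $-1$ to
$a_{in},\psi_{\alpha n},\bar c_n$. Assign $0$ to the generators with $n=0$.
This grading is bounded on each $\mc{F}(e)_k$. No term of $Q$ lowers it, and
the terms that preserve it add up to
\[
Q_0=\psi_{\alpha0}\,f_\alpha(b_0)+\sum_{n\neq0}\Big(
 \psi_{\alpha,-n}\,\partial_if_\alpha(b_0)\,b^i_n
 +c_{-n}\,b^i_0\,a_{in}
 +l_\alpha\,c_{-n}\,\phi^\alpha_0\,\psi_{\alpha n}\Big).
\]
This is an $\OO$-linear derivation of square zero. Its first term is the
Koszul differential of the regular sequence $f_1,\ldots,f_r$. All its other
terms raise the total degree of the variables of positive weight. Filtering
by that total degree shows that passing to the quotient by the
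$\phi^\alpha_0$ and the $f_\alpha(b_0)$ is a quasi-isomorphism. The quotient
complex is the weight-$k$ part of
\begin{equation}\label{symT}
\OO_M(e)\otimes\bigotimes_{n\geq1}\Sym_{q^n}(\bb{T}\oplus\bb{T}^*),\qquad
\bb{T}=\Big[\OO_M\xrightarrow{\,b_0\,}\OO_M(1)^{\oplus N}
 \xrightarrow{\,\partial f\,}\bigoplus_\alpha\OO_M(l_\alpha)\Big].
\end{equation}
Here $\bb{T}$ lies in degrees $-1,0,1$. Up to signs, its $n$-th copy is
spanned by $\bar c_{-n},a_{i,-n},\psi_{\alpha,-n}$, and the $n$-th copy of
$\bb{T}^*$ by $\phi^\alpha_{-n},b^i_{-n},c_{-n}$.

By the Euler and normal sequences, $\bb{T}$ is quasi-isomorphic to $\T_M$.
In characteristic zero, symmetric powers preserve quasi-isomorphisms between
bounded complexes of vector bundles. So the only cohomology sheaf of
$(\mc{F}(e)_k,Q_0)$ is $\OO_M(e)\otimes\Theta_k$, in degree zero. By the
spectral sequence of the auxiliary grading, the cohomology of
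$(\mc{F}(e)_k,Q)$ is also concentrated in degree zero. Denote it by
$\CDO(e)_k$. It has a finite filtration with
\begin{equation}\label{gr}
\mathrm{gr}\,\CDO(e)_k\cong\OO_M(e)\otimes\Theta_k.
\end{equation}

\subsection{}\label{sec.Kodaira}
Now take $e=-\kappa$. The terms of (\ref{symT}) in weight $k$ are line
bundles $\OO_M(-\kappa-j)$, one for each monomial of weight $k$ and charge
$j$ in the variables of positive weight. The bundles $\OO_M(m)$ on a
complete intersection have no intermediate cohomology, and
$K=\OO_M(-2\kappa)$. So such a term is acyclic whenever $|j|<\kappa$.

Consider the quantity $j-2k$, which is additive over the factors of a
monomial. The only variables for which it is positive are the
$\phi^\alpha_{-n}$ with $2n<l_\alpha$. They are odd, so each occurs at most
once. Hence
\begin{equation}\label{bound}
j-2k\leq\sum_\alpha\sum_{n\geq1}\max(l_\alpha-2n,0)
 \leq\frac14\sum_\alpha(l_\alpha-1)^2.
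\end{equation}
The same bound holds for $-j-2k$, with $\psi$ in place of $\phi$. If
$|j|\geq\kappa$, then (\ref{kappa}) gives
\[
2k\geq\sum_\alpha\Big(\frac{l_\alpha(l_\alpha-1)}{2}
 -\frac{(l_\alpha-1)^2}{4}\Big)
 =\frac14\sum_\alpha(l_\alpha^2-1)=\frac{d+1}{4}.
\]
So for $k<(d+1)/8$ all the terms are acyclic. Then so is
$K^{1/2}\otimes\Theta_k$, and by (\ref{gr}) so is $\CDO(-\kappa)_k$.

Suppose next that $l_\alpha=2m_\alpha+1$ for all $\alpha$, and let
$k=(d+1)/8$, which is then an integer. A monomial with $|j|\geq\kappa$ must
give equality in (\ref{bound}) or in its counterpart for $-j$. Since
$l_\alpha-2n$ is never zero, there are exactly two such monomials:
\[
\prod_\alpha\psi_{\alpha,-1}\cdots\psi_{\alpha,-m_\alpha}
\qquad\text{and}\qquad
\prod_\alpha\phi^\alpha_{-1}\cdots\phi^\alpha_{-m_\alpha}.
\]
Put $m=\sum_\alpha m_\alpha$. The first monomial contributes $H^0(\OO_M)$ in
total degree $m$, and the second contributes $H^d(K)$ in total degree $d-m$.
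These degrees differ by $d-2m=2\kappa-1\geq5$, so no differential connects
the two contributions. Hence both $K^{1/2}\otimes\Theta_k$ and
$\CDO(-\kappa)_k$ have one-dimensional cohomology in degrees $m$ and $d-m$,
and no other cohomology. This proves part (i) of Theorem B.

\section{The Instanton Differential}

This section constructs $I$ and proves parts (ii) and (iii) of Theorem B.
Put $L=\sum_\alpha l_\alpha$, so that $N-L=2\kappa$.

\subsection{}\label{sec.Cech}
Let $\check C^p$ be the sum of the localizations of $F$ at the products of
$p+1$ distinct coordinates $b^i_0$. With the \v Cech differential $\delta$
there is an exact sequence of $\mc{W}$-modules
\begin{equation}\label{Cech}
0\rightarrow F\xrightarrow{\ \iota\ }\check C^0\xrightarrow{\ \delta\ }
\cdots\xrightarrow{\ \delta\ }\check C^{N-1}
\xrightarrow{\ \mathrm{res}\ }F'\rightarrow0.
\end{equation}
The module $F'$ is obtained from $F$ by replacing $\bb{C}[b_0]$ with the
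span of the Laurent monomials whose exponents are all negative. It is again
an irreducible Fock module. It is generated by
$v'=(b^1_0\cdots b^N_0)^{-1}$, which is killed by the generators in
(\ref{vacuum}) with each $a_{i0}$ replaced by $b^i_0$. The operator $Q$ acts
on every term of (\ref{Cech}) and commutes with all the maps.

Let $C^*(e)$ be the part of charge $e$ in $\bigoplus_p\check C^p$. Grade it
by degree plus \v Cech degree, and give it the differential
$D=\delta+(-1)^pQ$. The standard cover of $\PP^{N-1}$ is affine and the
terms of $\mc{F}(e)_k$ are coherent. Hence the weight-$k$ part of $C^*(e)$
computes the hypercohomology of $\mc{F}(e)_k$, which by \S\ref{sec.gr} is
$H^*(\CDO(e)_k)$.

\subsection{}\label{sec.flow}
\emph{Spectral flow} is the automorphism $s$ of $\mc{W}$ that fixes $c_n$
and $\bar c_n$ and sends
\[
b^i_n\mapsto b^i_{n-1},\qquad a_{in}\mapsto a_{i,n+1},\qquad
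\phi^\alpha_n\mapsto\phi^\alpha_{n-l_\alpha},\qquad
\psi_{\alpha n}\mapsto\psi_{\alpha,n+l_\alpha}.
\]
It preserves degree and charge, and raises the weight of an element by its
charge. Since $s(f_{\alpha,n})=f_{\alpha,n-l_\alpha}$, it permutes the terms
in each of the sums in (\ref{Q}).

The nonzero vector
\[
v=\Big(\prod_\alpha\phi^\alpha_0\,\phi^\alpha_{-1}\cdots
  \phi^\alpha_{1-l_\alpha}\Big)v'\in F'
\]
is killed by the images under $s$ of all the generators in (\ref{vacuum}).
Hence there is a linear map
\[
\Phi:F\rightarrow F',\qquad \Phi(x\cdot1)=s(x)\,v\quad(x\in\mc{W}).
\]
It is bijective because both modules are irreducible, and it satisfies
$\Phi Q=Q\Phi$. The vector $v$ has
\[
\text{degree }-L,\qquad
\text{charge }\sum_\alpha l_\alpha^2-N=0,\qquad
\text{weight }\sum_\alpha\frac{l_\alpha(l_\alpha-1)}{2}=\kappa.
\]
So $\Phi$ preserves charge and lowers degree by $L$. On the part of charge
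$e$ it raises weight by $e+\kappa$. It preserves weight precisely for the
twist by $K^{1/2}$.

\subsection{}\label{sec.I}
We use $\Phi$ to join the two ends of (\ref{Cech}). Define $I$ to be zero on
$\check C^p$ for $p<N-1$, and put
\[
I(x)=(-1)^{Ni}\,\iota\,\Phi^{-1}\,\mathrm{res}(x)\in\check C^0
\qquad\text{for }x\in\check C^{N-1}\text{ of degree }i.
\]
The total degree of $I$ is $L-(N-1)=1-2\kappa$, and $I^2=0$ because
$N\geq2$. The identities $\delta\iota=0$ and $\mathrm{res}\circ\delta=0$
give $\delta I=0=I\delta$. For $x$ as above,
\[
ID(x)=(-1)^{N(i+1)+N-1}\,\iota\,\Phi^{-1}\,\mathrm{res}(Qx)=-QI(x)=-DI(x).
\]
Thus $DI+ID=0$, and $D+tI$ is an odd operator of square zero.

Fix $t\neq0$ and a weight space of $C^*(-\kappa)$. By \S\ref{sec.flow} it is
preserved by $I$. The exactness of (\ref{Cech}) and the bijectivity of
$\Phi$ show that $\delta+tI$ is acyclic on this space. Give an element of
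degree $i$ in $\check C^p$ the \emph{height} $i+pL/N$. Only finitely many
heights occur in our weight space. Both $\delta$ and $I$ raise height by
$L/N$, while $Q$ raises it by $1$. Choose a contraction $h$ of $\delta+tI$
that lowers height by $L/N$. Then
\[
(D+tI)h+h(D+tI)=1+\nu,
\]
where $\nu$ raises height by $1-L/N=2\kappa/N>0$. So $\nu$ is nilpotent.
The operator $1+\nu$ is therefore an automorphism of the complex that is
homotopic to zero, and $D+tI$ is acyclic. This proves part (ii) of
Theorem B.

\subsection{}
Finally take $e=0$. The vector $v=\Phi(1)$ has charge zero and weight
$\kappa$, and $Qv=\Phi(Q1)=0$. Lift it to $\check C^{N-1}$ and correct the
lift step by step along the exact sequence (\ref{Cech}). This yields a
cochain $\theta\in C^{2\kappa-1}(0)$ of weight $\kappa$, whose component in
$\check C^{N-1}$ has residue $v$, such that $D\theta=\iota(w)$ for some
$w\in F$.

The element $w$ has degree $2\kappa$ and weight $\kappa$. But every variable
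of positive degree in $F$ has degree one and weight at least one. So $w=0$
and $\theta$ is a cocycle. By the definition of $I$,
\[
I(\theta)=\pm\,\iota\,\Phi^{-1}(v)=\pm1.
\]
This proves part (iii) of Theorem B.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AC} C.~Araujo and A.-M.~Castravet, \emph{Polarized minimal families
of rational curves and higher Fano manifolds}, Amer.\ J.\ Math.\ 134 (2012).

\bibitem{Borisov} L.~Borisov, \emph{Vertex algebras and mirror symmetry},
Comm.\ Math.\ Phys.\ 215 (2001).

\bibitem{Cheung} P.~Cheung, \emph{The Witten genus and vertex algebras},
arXiv preprint (2008, revised 2010).

\bibitem{CMSB} K.~Cho, Y.~Miyaoka and N.~Shepherd-Barron,
\emph{Characterizations of projective space and applications to complex
symplectic manifolds}, Adv.\ Stud.\ Pure Math.\ 35 (2002).

\bibitem{dJS} A.~J.~de Jong and J.~Starr, \emph{Higher Fano manifolds and
rational surfaces}, Duke Math.\ J.\ 139 (2007).

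\bibitem{Dessai} A.~Dessai, \emph{Some geometric properties of the Witten
genus}, Contemp.\ Math.\ 504 (2009).

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and
quantum cohomology}, Proc.\ Sympos.\ Pure Math.\ 62, Part 2 (1997).

\bibitem{Givental} A.~Givental, \emph{Homological geometry I. Projective
hypersurfaces}, Selecta Math.\ (N.S.) 1 (1995).

\bibitem{GM} V.~Gorbounov and F.~Malikov, \emph{Vertex algebras and the
Landau--Ginzburg/Calabi--Yau correspondence}, Mosc.\ Math.\ J.\ 4 (2004).

\bibitem{GMS} V.~Gorbounov, F.~Malikov and V.~Schechtman, \emph{Gerbes of
chiral differential operators}, Math.\ Res.\ Lett.\ 7 (2000).

\bibitem{HBJ} F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and
Modular Forms}, Vieweg, 1992.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties},
Springer, 1996.

\bibitem{Stolz} S.~Stolz, \emph{A conjecture concerning positive Ricci
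curvature and the Witten genus}, Math.\ Ann.\ 304 (1996).

\bibitem{TY} M.-C.~Tan and J.~Yagi, \emph{Chiral algebras of $(0,2)$ models:
beyond perturbation theory}, Lett.\ Math.\ Phys.\ 84 (2008).

\bibitem{Wiemeler1} M.~Wiemeler, \emph{On a conjecture of Stolz in the toric
case}, arXiv:2310.08456.

\bibitem{Wiemeler2} M.~Wiemeler, \emph{Witten genera of complete
intersections}, arXiv:2410.21412.

\bibitem{Witten} E.~Witten, \emph{The index of the Dirac operator in loop
space}, Lecture Notes in Math.\ 1326 (1988).

\bibitem{Witten02} E.~Witten, \emph{Two-dimensional models with $(0,2)$
supersymmetry: perturbative aspects}, Adv.\ Theor.\ Math.\ Phys.\ 11 (2007).

\bibitem{Yagi1} J.~Yagi, \emph{Vanishing chiral algebras and H\"ohn--Stolz
conjecture}, arXiv:1002.0028.

\bibitem{Yagi2} J.~Yagi, \emph{Chiral algebras of $(0,2)$ models},
Adv.\ Theor.\ Math.\ Phys.\ 16 (2012).

\bibitem{Zagier} D.~Zagier, \emph{Note on the Landweber--Stong elliptic
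genus}, Lecture Notes in Math.\ 1326 (1988).

\end{thebibliography}
}

\end{document}
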